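\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{Rational solutions of the coupled Painlev\'e VI systems of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the rational solutions of Sasano's coupled Painlev\'e VI system of
type $D^{(1)}_{2n+2}$ for every $n$ and all values of the parameters. The case
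$n=1$ is Mazzocco's classification for the sixth Painlev\'e equation.
\end{abstract}

\tableofcontents

\section{Introduction}

The general solution of a Painlev\'e equation is transcendental, but for special
values of the parameters there may be rational solutions. Many of them are easy
to produce by applying B\"acklund transformations to an obvious solution. The
difficulty is to prove that a list obtained in this way is complete. This was
done by Murata \cite{Mu} for the fourth equation, by Kitaev--Law--McLeod
\cite{KLM} for the fifth, and by Mazzocco \cite{Maz} for the sixth. These
equations are the first members of infinite series of Hamiltonian systems with
affine Weyl group symmetry: the {\em Noumi--Yamada systems} of type $A$ \cite{NY}
and the {\em Sasano systems} of type $D$ \cite{S}. The same classification problem
arises for each of them. G\'omez-Ullate, Grandati and Milson \cite{GGM} solved it
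for the whole series $A^{(1)}_{2n}$. In type $D$, Matsuda \cite{Mat1,Mat2} solved
it for the four-dimensional coupled Painlev\'e V and Painlev\'e III systems.

The systems treated by Matsuda are degenerations of the coupled Painlev\'e VI
system. The latter exists in every dimension $2n$, has symmetry of type
$D^{(1)}_{2n+2}$, and is a similarity reduction of a Drinfeld--Sokolov hierarchy
\cite{FS}. For $n=2$ it is one of the four systems in Sakai's list of
four-dimensional isomonodromic deformations of Fuchsian equations \cite{Sak}. As
far as we know, its rational solutions have not been classified for any $n\ge2$.
We classify them for all $n$, with no genericity assumption on the parameters.

\subsection{The Sasano system}

Fix $n\geq 1$ and put $N:=2n+2$. The parameter of the system is a vector
$m=(m_1,\dots,m_N)\in\CC^N$. The customary root parameters are
\[
\alpha_0=1-m_1-m_2,\qquad \alpha_j=m_j-m_{j+1}\quad (1\le j\le N-1),\qquad
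\alpha_N=m_{N-1}+m_N .
\]
Let us write the Hamiltonian of the sixth Painlev\'e equation as
\begin{align*}
h(q,p;\mu_1,\mu_2,\mu_3,\mu_4):={}& q(q-1)(q-t)p^2+(\mu_1-\mu_3)(\mu_2-\mu_3)\,q\\
&+\big((\mu_1+\mu_2)q(q-1)-\mu_3(2q-1)(q-t)+\mu_4(q-t)\big)p .
\end{align*}
For $1\le i\le n$ put $\sigma_i:=\sum_{1\le j<i}\alpha_{2j}$ and
$\tau_i:=\sum_{i<j\le n}\alpha_{2j}$. The Sasano system of type $D^{(1)}_{2n+2}$ is
\begin{equation}\label{sasano}
t(t-1)\frac{dq_i}{dt}=\frac{\partial H}{\partial p_i},\qquad
t(t-1)\frac{dp_i}{dt}=-\frac{\partial H}{\partial q_i}\qquad(1\le i\le n),
\end{equation}
where
\begin{equation}\label{ham}
H:=\sum_{i=1}^n h(q_i,p_i;m_1+\sigma_i,m_{2i},m_{2i+1},m_N-\tau_i)
+2\sum_{i<j}(q_i-t)p_i\,q_j\big((q_j-1)p_j+\alpha_{2j}\big).
\end{equation}

The B\"acklund transformations act on the set of solutions only if we allow
$q_i\equiv\infty$. We therefore glue to each $(q_i,p_i)$-plane a second plane with
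coordinates
\[
\tilde q_i=1/q_i,\qquad \tilde p_i=-q_i(q_ip_i+\alpha_{2i}).
\]
The system is polynomial in all $2^n$ resulting charts. A {\em rational solution}
is a solution whose coordinates in one of these charts belong to $\CC(t)$. Our
first result says when such solutions exist and how many there are.

\begin{theorem}\label{t1}
The system \eqref{sasano} has a rational solution if and only if $\{1,\dots,N\}$
can be split into two subsets of odd cardinality, on each of which $\cos 2\pi m_j$
is constant. Let $2k+1$ and $2k'+1$ be the cardinalities, and let $z$ and $z'$ be
the corresponding values of the cosine.

a) If $z\ne z'$, then the number of rational solutions is
$\epsilon(z)^k\,\epsilon(z')^{k'}$, where $\epsilon(\pm1)=2$ and $\epsilon(z)=1$
for $z\neq\pm1$.

b) If $z=z'\ne\pm1$, then the number of rational solutions is $2^n$.

c) If $z=z'=\pm1$, then the rational solutions are parametrized by $(\PP^1)^n$.
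\end{theorem}

\subsection{Seed solutions}

For $\mu,\nu\in\CC$ we write $\mu\sim\nu$ if $\mu-\nu$ or $\mu+\nu$ is an integer,
that is, if $\cos2\pi\mu=\cos2\pi\nu$. A pair $(\mu,\nu)$ is called {\em reduced}
if it is of one of the following types:
\begin{enumerate}
\item[(I)] $\mu\not\sim\nu$, either $2\mu\notin\ZZ$ or $\mu=\half$, and either
$2\nu\notin\ZZ$ or $\nu=0$;
\item[(II)] $\mu=\nu$ and $2\mu\notin\ZZ$;
\item[(III)] $\mu=\nu\in\{0,\half\}$.
\end{enumerate}
A parameter vector is called reduced if, for some reduced pair and some
$0\le k\le n$,
\[
m=(\underbrace{\mu,\dots,\mu}_{2k+1},\underbrace{\nu,\dots,\nu}_{2(n-k)+1}).
\]
The B\"acklund transformations, recalled in Section \ref{sec:BT}, realize all
permutations, sign changes and integer translations of the $m_j$. Thus Theorem
\ref{t1} is a consequence of the following explicit classification.

\begin{theorem}\label{t2}
Every rational solution of \eqref{sasano} is obtained by B\"acklund transformations
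from a rational solution with reduced parameters. If $m$ is reduced, then the
rational solutions are exactly the following ones. All $p_i$ vanish (this means
$\tilde p_i=0$ when $q_i=\infty$), and the $q_i$ are chosen independently of each
other according to the type:
\begin{enumerate}
\item[(I)] for $i\le k$, $q_i=\infty$, with the additional choice $q_i=t$ if
$\mu=\half$; for $i>k$, $q_i=1$, with the additional choice $q_i=0$ if $\nu=0$;
\item[(II)] $q_i=1$ or $q_i=\infty$;
\item[(III)] $q_i=\zeta_i$ if $\mu=0$, and $q_i=1+\zeta_i(t-1)$ if $\mu=\half$,
where $\zeta_i\in\PP^1$ is a constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The additional charts matter only on finitely many hyperplanes. Unless $m_1=m_j$
or $m_1+m_j=1$ for some $2\le j\le 2n$, all the solutions counted in Theorem
\ref{t1} have $q_i,p_i\in\CC(t)$. See Proposition \ref{prop:inf} for a sharper
statement.
\end{remark}

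\begin{remark}
In type $A^{(1)}_{2n}$ the classification rests on Veselov's observation \cite{V}
that the Schr\"odinger operators in a rational dressing chain of odd period have
trivial monodromy. It is combined in \cite{GGM} with the results of
Duistermaat--Gr\"unbaum \cite{DG} and Oblomkov \cite{O}. We borrow from these
works the idea of studying the monodromy in the time variable. In our case this
monodromy is not trivial. It turns out to be that of the Gauss hypergeometric
equation, and the classification is governed by the values of the spectral
parameter at which it becomes reducible.
\end{remark}

\subsection{Organization of the paper}

In Section \ref{sec:lax} we attach to a solution a chain of $2\times2$ linear
systems in $t$ with a spectral parameter $u$. The two ends of the chain are
symmetric under $u\mapsto1-u$ and $u\mapsto-u$, so each system is isomorphic to its
shift by $u\mapsto u+1$. In Section \ref{sec:hyp} we use the shift to prove that,
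for a rational solution, these systems are equivalent to a hypergeometric one.
This is Proposition \ref{prop:key}, the main step of the argument. It requires no
Laurent analysis of the nonlinear equations. In Section \ref{sec:class} we study
where the equivalence can degenerate and deduce Theorems \ref{t1} and \ref{t2}.
Section \ref{sec:ex} contains examples.

\section{Lax representation}\label{sec:lax}

Here we rewrite the Sasano system as a chain of $\mathfrak{sl}_2$ spins with two
reflecting ends. The matrices $L_i$ and $K_\pm$ below have the form familiar from
Sklyanin's open spin chains \cite{Sk}. Painlev\'e equations were obtained from
chains of Darboux transformations by Veselov--Shabat \cite{VS} and Adler \cite{A},
and a Lax pair for Painlev\'e VI with a reflection symmetric difference equation
was given by Ormerod--Rains \cite{OR}. We verify directly everything that we need.

\subsection{Spin variables}

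Put $\kk:=\CC(t)$ and $\delta:=t(t-1)\,d/dt$. By a {\em line} we mean a
one-dimensional subspace of $\kk^2$. The line spanned by $(q,1)^T$ is denoted by
$q$, and the line spanned by $(1,0)^T$ by $\infty$. A line $\ell$ is
{\em horizontal} for a matrix $B\in M_2(\kk)$ if $(\delta-B)\ell\subset\ell$.

To the coordinates $(q_i,p_i)$ we attach the line $\ell_i:=q_i$ and the matrix
\[
S_i:=\begin{pmatrix} q_ip_i+\half\alpha_{2i}&-q_i(q_ip_i+\alpha_{2i})\\
p_i&-q_ip_i-\half\alpha_{2i}\end{pmatrix}.
\]
This identifies the union of the two charts with the variety of pairs
$(\ell_i,S_i)$ such that $\tr S_i=0$ and $S_i$ acts on $\ell_i$ by
$-\half\alpha_{2i}$. Let
\[
P:=\begin{pmatrix}1&-2t\\0&-1\end{pmatrix},\qquad
Q:=\begin{pmatrix}-1&0\\-2&1\end{pmatrix},\qquad
C:=\begin{pmatrix}-t&t\\-1&t\end{pmatrix}.
\]
These matrices form a basis of $\mathfrak{sl}_2(\kk)$. The matrix $C$ anticommutes
with $P$ and $Q$, and
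\begin{equation}\label{PQC}
\begin{gathered}
P^2=Q^2=1,\qquad C^2=t(t-1),\qquad PQ+QP=2(2t-1),\\
[Q,P]=4C,\qquad \delta P=C-CP .
\end{gathered}
\end{equation}
Put $w_i:=\half(m_{2i}+m_{2i+1})$ and
\begin{align*}
a_i&:=\half\tr(S_iP)=(q_i-t)p_i+\half\alpha_{2i},\\
b_i&:=\half\tr(S_iQ)=q_i(q_i-1)p_i+\alpha_{2i}(q_i-\half),\\
c_i&:=\tr(S_iC)=(q_i^2-2tq_i+t)p_i+\alpha_{2i}(q_i-t).
\end{align*}
The identity
\begin{equation}\label{CS}
[C,S_i]=a_iQ-b_iP
\end{equation}
is linear in $S_i$, and it holds on the basis $P,Q,C$. For $0\le i\le n$ define
\[
B_i(u):=\Big(\frac{m_N}{2}+\sum_{j>i}b_j\Big)P+
\Big(\frac{m_1}{2}+\sum_{j\le i}a_j\Big)Q-uC .
\]

\begin{lemma}\label{le:spin}
Put $F_i:=\half\big(B_{i-1}(w_i)+B_i(w_i)\big)$. The system \eqref{sasano} says
that, for every $i$, the line $\ell_i$ is horizontal for $F_i$ and
$\delta S_i=[F_i,S_i]$.
\end{lemma}

\begin{proof}
We ignore the terms of the Hamiltonian that depend only on $t$. Expanding in $p_i$,
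we find that the $i$-th summand $h$ in \eqref{ham} is
\[
a_ib_i+(m_1+\sigma_i)b_i+(m_N-\tau_i)a_i-w_ic_i .
\]
The $(i,j)$-th interaction term is $2a_ib_j+\alpha_{2j}a_i-\alpha_{2i}b_j$. Hence
\begin{equation}\label{Hspin}
H=\sum_i\big(a_ib_i+m_1b_i+m_Na_i-w_ic_i\big)+2\sum_{i<j}a_ib_j ,
\end{equation}
and $dH=\sum_i\tr(F_i\,dS_i)$ at fixed $t$. Therefore, with $F=F_i$, Hamilton's
equations read
\[
\delta q_i=F_{12}+2F_{11}q_i-F_{21}q_i^2,\qquad
\delta p_i=F_{21}(2q_ip_i+\alpha_{2i})-2F_{11}p_i .
\]
The first one says that $\ell_i$ is horizontal, and the second one is the
$(2,1)$-entry of $\delta S_i=[F,S_i]$. So they express, in the coordinates
$(q_i,p_i)$, the infinitesimal action of $F$ on the variety of pairs
$(\ell_i,S_i)$. The statement extends to the other charts by continuity.
\end{proof}

\subsection{Intertwiners}

By a {\em linear system} we mean a matrix $B(u)\in M_2(\kk[u])$, regarded as the
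equation $\delta\Psi=B\Psi$. An {\em equivalence} $G\colon B\to B'$ is a matrix
$G\in \mathrm{GL}_2(\kk(u))$ such that
\[
\delta G=B'G-GB+\theta G\qquad\text{for some }\theta\in\kk .
\]
Note that $\theta$ does not depend on $u$. If $\theta=0$, then $G$ is called an
{\em intertwiner}. Equivalences can be composed, inverted, and multiplied by
non-zero elements of $\CC(u)$. Put
\[
L_i(u):=u-w_i+S_i,\qquad K_-(u):=uQ+m_N,\qquad K_+(u):=(u-\half)P+\half-m_1 .
\]
Their determinants are respectively
\begin{equation}\label{dets}
(u-m_{2i})(u-m_{2i+1}),\qquad -(u-m_N)(u+m_N),\qquad -(u-m_1)(u-1+m_1).
\end{equation}
It is convenient to set $\ell_0:=\infty$ and $\ell_{n+1}:=1$.

\begin{proposition}\label{prop:lax}
For every rational solution the following statements hold.

a) $L_i(u)$ is an intertwiner $B_{i-1}(u)\to B_i(u)$.

b) $K_-(u)$ is an intertwiner $B_n(u)\to B_n(-u)$, and $K_+(u)$ is an intertwiner
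$B_0(u)\to B_0(1-u)$.

c) For $0\le i\le n$, the line $\ell_i$ is horizontal for $B_i(m_{2i+1})$, and
$\ell_{i+1}$ is horizontal for $B_i(m_{2i+2})$.
\end{proposition}

\begin{proof}
a) Put $v=u-w_i$. By \eqref{CS},
\begin{equation}\label{BF}
B_i=F_i-vC+\half[C,S_i],\qquad B_{i-1}=F_i-vC-\half[C,S_i].
\end{equation}
Hence $B_iL_i-L_iB_{i-1}=[F_i,S_i]+\half[C,S_i^2]$. This equals $\delta L_i$,
because $S_i^2$ is a scalar.

b) Using \eqref{PQC} we get
\[
B_n(-u)K_--K_-B_n(u)=u[B_n(0),Q]+2um_NC=0=\delta K_- .
\]
Similarly, with $v=u-\half$ and $[B_0(\half),P]=2m_1C-CP$, we get
\[
B_0(1-u)K_+-K_+B_0(u)=v[B_0(\half),P]+v(1-2m_1)C=v(C-CP)=\delta K_+ .
\]

c) Let $1\le i\le n$ and $e\in\ell_i$. Formula \eqref{BF} gives
\[
B_{i-1}(m_{2i})e-F_ie=F_ie-B_i(m_{2i+1})e=\half\big(S_i-\half\alpha_{2i}\big)Ce .
\]
This vector lies in $\ell_i$, which proves both claims about $\ell_i$. The line
$\ell_0$ is horizontal because the $(2,1)$-entry of $B_0(u)$ is $u-m_1$. Finally,
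write $\Psi=\xi\,(0,1)^T+\eta\,(1,1)^T$. The equation $\delta\Psi=B_n\Psi$ becomes
\begin{equation}\label{xieta}
\delta\xi=\beta\xi+(m_N-u)(t-1)\eta,\qquad \delta\eta=-(m_N+u)t\,\xi-\beta\eta
\end{equation}
for some $\beta\in\kk$. At $u=m_N$ the line $\xi=0$, which is $\ell_{n+1}$, is
horizontal.
\end{proof}

Put $T(u):=L_n(u)\cdots L_1(u)$. Composing the two reflections, we obtain an
intertwiner
\begin{equation}\label{shift}
T(u+1)\,K_+(-u)\,T(-u)^{-1}K_-(u)\colon\ B_n(u)\longrightarrow B_n(u+1).
\end{equation}

\subsection{B\"acklund transformations}\label{sec:BT}

The symmetries of the system are due to Sasano \cite{S}; see also \cite{FS}. We
write them in spin variables, because we have to know that they are defined on
every rational solution.

For $1\le j\le N-1$ the transformation $s_j$ exchanges $m_j$ and $m_{j+1}$. If
$\alpha_j=0$, then it is the identity. Suppose that $\alpha_j\neq0$.
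\begin{itemize}
\item If $j=2i$, then $s_j$ replaces $\ell_i$ by the other eigenline of $S_i$. In
coordinates, $q_i\mapsto q_i+\alpha_{2i}/p_i$.
\item If $j=2i+1$, $0\le i\le n$, then $s_j$ is defined where
$\ell_i\ne\ell_{i+1}$. Let $\Pi$ be the projector onto $\ell_{i+1}$ along $\ell_i$.
The lines are unchanged, and
\[
S_i\mapsto S_i+\alpha_j(\Pi-\half),\qquad S_{i+1}\mapsto S_{i+1}-\alpha_j(\Pi-\half),
\]
where $S_0$ and $S_{n+1}$ are omitted. In coordinates, $\alpha_j/(q_i-q_{i+1})$ is
subtracted from $p_i$ and added to $p_{i+1}$, with $q_0=\infty$ and $q_{n+1}=1$.
\end{itemize}
We also need two symmetries of the Dynkin diagram:
\begin{align*}
\pi&\colon\ (t,q_i,p_i)\mapsto(1-t,1-q_i,-p_i),& m_N&\mapsto-m_N,\\
\pi'&\colon\ (\ell_i,S_i)\mapsto(C\ell_i,CS_iC^{-1}),& (m_1,m_N)&\mapsto(1-m_1,-m_N).
\end{align*}
On the parameters these maps generate all permutations, sign changes, and
translations by $\ZZ^N$.

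\begin{proposition}\label{prop:BT}
Each of $s_j$, $\pi$, $\pi'$ is a bijection between the sets of rational solutions
for the original and for the transformed parameters.
\end{proposition}

\begin{proof}
Let us first check that the equations are preserved. The maps $s_j$ are canonical
and independent of $t$, so it is enough that they preserve $H$ up to a function of
$t$. For $s_1$ this is visible in \eqref{ham}. The map $s_{N-1}$ preserves
$(q_n-1)p_n+\alpha_{2n}$, as well as $m_N-\tau_i$ for $i<n$. So it affects only the
$n$-th summand $h$, for which it is a standard symmetry of Painlev\'e VI \cite{Ok}.

For the other $s_j$, let $a,b,c,w$ be the sums of the $a_i,b_i,c_i,w_i$, and let
$T_2$ be the coefficient of $u^{n-2}$ in $T(u)$. By \eqref{CS} we have
$a_ib_j-a_jb_i=-\tr(CS_jS_i)$, so \eqref{Hspin} becomes
\[
H=ab+m_1b+m_Na-wc-\tr(CT_2).
\]
Thus $H$ depends only on $t$, $m_1$, $m_N$ and $T(u)$. The map $s_{2i}$ does not
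change $T(u)$. For $j=2i+1$, $0<i<n$, the map $s_j$ replaces $L_{i+1}L_i$ by
$(L_{i+1}-\alpha_j\Pi)(L_i+\alpha_j\Pi)$. This is the same product, since
$L_{i+1}\Pi=(u-m_{2i+2})\Pi$ and $\Pi L_i=(u-m_{2i+1})\Pi$.

The map $\pi$ sends $(a_i,b_i,c_i)$ to $(a_i,-b_i,-c_i)$, so it changes the signs
of both $H$ and $\delta$. The map $\pi'$ sends $(a_i,b_i,c_i)$ to
$(-a_i,-b_i,c_i)$. It preserves the equations of Lemma \ref{le:spin}, because
$(\delta C)C^{-1}=t-\half+\half Q$.

All these maps are involutions, so it remains to show that $\ell_i\ne\ell_{i+1}$
for a rational solution with $\alpha_{2i+1}\ne0$. Otherwise, by Proposition
\ref{prop:lax} c), this line would be preserved by
$B_i(m_{2i+2})-B_i(m_{2i+1})=\alpha_{2i+1}C$. But the eigenvalues
$\pm\sqrt{t(t-1)}$ of $C$ do not belong to $\kk$.
\end{proof}

\section{Reduction to the hypergeometric system}\label{sec:hyp}

In this section we determine the linear system $B_n$ of a rational solution up to
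equivalence. The only inputs are its form \eqref{xieta} and the existence of the
intertwiner \eqref{shift}.

\subsection{The hypergeometric system}

For $\mu,\nu\in\CC$ put
\[
W(u)=W_{\mu,\nu}(u):=\frac{\nu}{2}P+\frac{\mu}{2}Q-uC .
\]
This is the chain with $n=0$. In particular, the proof of Proposition
\ref{prop:lax} b) applies to it with $(m_1,m_N)=(\mu,\nu)$. We denote the
corresponding reflection matrices by $K^\circ_\pm$. The horizontal lines of $W(u)$
are given by the Riccati equation
\begin{equation}\label{ric}
\delta q=\nu(q-t)+\mu q(q-1)-u(q^2-2tq+t).
\end{equation}
We will use the following four of them:
\begin{equation}\label{four}
q=\infty\ \text{ at } u=\mu,\qquad q=t\ \text{ at } u=1-\mu,\qquad
q=1\ \text{ at } u=\nu,\qquad q=0\ \text{ at } u=-\nu .
\end{equation}

Since $W$ is linear in $t$, the system is Fuchsian with singular points
$0,1,\infty$. By \eqref{PQC},
\[
W^2=\tfrac14(\mu^2+\nu^2)+\half\mu\nu(2t-1)+u^2t(t-1).
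\]
Hence the exponents at these points are $\pm\half(\mu-\nu)$, $\pm\half(\mu+\nu)$
and $\pm u$. The monodromy matrices $M_0,M_1\in \mathrm{SL}_2$ around $0$ and $1$
are entire in $u$ and satisfy
\begin{equation}\label{traces}
\tr M_0=2\cos\pi(\mu-\nu),\qquad \tr M_1=2\cos\pi(\mu+\nu),\qquad
\tr M_0M_1=2\cos2\pi u .
\end{equation}
If $x,y,z$ denote these three traces, then by Fricke's identity the trace of the
commutator is $x^2+y^2+z^2-xyz-2$. This gives
\begin{equation}\label{Delta}
\begin{gathered}
\tr\big(M_0M_1M_0^{-1}M_1^{-1}\big)=2+4\Delta(u),\\
\Delta(u):=(\cos2\pi u-\cos2\pi\mu)(\cos2\pi u-\cos2\pi\nu).
\end{gathered}
\end{equation}
Recall that a pair in $\mathrm{SL}_2(\CC)$ is irreducible exactly when the trace of
its commutator differs from $2$, and that an irreducible pair is determined up to
conjugation by $x,y,z$.

\begin{lemma}\label{le:rigid}
a) Every intertwiner $W\to W$ is a scalar from $\CC(u)$.

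b) Let $B$ be a linear system. Suppose that, for every value of $u$, all its
singular points are regular, its monodromy around the points other than
$0,1,\infty$ is trivial, and its monodromy matrices around $0$ and $1$ lie in
$\mathrm{SL}_2$ and satisfy \eqref{traces}. Then there is an intertwiner $W\to B$.

c) If $\mu'\sim\mu$ and $\nu'\sim\nu$, or if $\mu'\sim\nu$ and $\nu'\sim\mu$, then
$W_{\mu',\nu'}$ is equivalent to $W_{\mu,\nu}$ or to $W_{\mu,-\nu}$.
\end{lemma}

\begin{proof}
a) By Schur's lemma the intertwiner is a scalar for generic values of $u$. So it
is a scalar annihilated by $\delta$.

b) Let $\Delta(\lambda)\ne0$. Then $B(\lambda)$ and $W(\lambda)$ have fundamental
matrices with the same monodromy. By regularity their quotient $G_\lambda$ is
rational in $t$, and its poles lie in a finite set independent of $\lambda$. There
are uncountably many such $\lambda$. Hence for infinitely many of them the orders
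of the poles have a common bound, that is, $G_\lambda$ lies in a fixed
finite-dimensional space $V\subset M_2(\kk)$. On $V$ the equation $\delta G=BG-GW$
is a finite system of linear equations with coefficients in $\CC[u]$. It has a
non-zero solution for infinitely many values of $u$, so it has a non-zero solution
$G\in V\otimes\CC[u]$. For generic $\lambda$, the matrix $G(\lambda)$ is a non-zero
map between irreducible systems. Therefore $\det G\ne0$.

c) The substitutions $(\mu,\nu)\mapsto(\nu,\mu)$ and $(\mu,\nu)\mapsto(-\mu,-\nu)$
preserve \eqref{traces}. The substitution $\mu\mapsto\mu+1$ changes the signs of
the first two traces, and so does the multiplication of the solutions by
$(t/(t-1))^{1/2}$. It remains to apply part b).
\end{proof}

\begin{proposition}\label{prop:key}
For every rational solution of \eqref{sasano} there are $\mu,\nu\in\CC$ such that
$B_n$ is equivalent to $W_{\mu,\nu}$.
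\end{proposition}

The proof occupies the next two subsections.

\subsection{Schr\"odinger equation and formal solutions}

Eliminating $\eta$ from \eqref{xieta}, we get
$t^{-1}(\delta+\beta)(t-1)^{-1}(\delta-\beta)\xi=(u^2-m_N^2)\xi$. The terms with
derivatives on the left are $t(t-1)\xi_{tt}+(t-1)\xi_t$. Therefore
$\psi:=(t/(t-1))^{1/4}\xi$ satisfies
\begin{equation}\label{schr-t}
t(t-1)\psi_{tt}+(t-\half)\psi_t=(U+u^2)\psi
\end{equation}
for some $U\in\kk$, and $B_n$ is equivalent to the linear system for the vector
$(\psi,\delta\psi)^T$. Let us call this system $B$. Since the scalar $\theta$ in an
equivalence is independent of $u$, formula \eqref{shift} yields an intertwiner
$A\colon B(u)\to B(u+1)$.

We may assume that $A$ is polynomial in $u$. Indeed, write $A=\tilde A/f$, where
$f\in\kk[u]$ is the monic least common denominator. The matrix
$(\delta f/f)\tilde A=\delta\tilde A-B(u+1)\tilde A+\tilde AB(u)$ is polynomial, so
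$f$ divides $\delta f$. As $\deg\delta f<\deg f$, we get $f\in\CC[u]$, and we
replace $A$ by $\tilde A$.

Put $t=\half(1+\cosh x)$ and $y=e^x$, and denote $\partial_x$ by a prime. Equation
\eqref{schr-t} becomes
\begin{equation}\label{schr}
\psi''=(U+u^2)\psi .
\end{equation}
The first row of $A$ is a non-zero operator
\[
\mathcal A=f_0+f_1\partial_x,\qquad f_0,f_1\in\CC(y)[u],
\]
which maps the solutions of \eqref{schr}, formal or analytic, to solutions of the
same equation with $u+1$ in place of $u$. Since $\mathcal A$ is defined over $\kk$,
the function $f_0$ is even in $x$ and $f_1$ is odd.

The Riccati equation $\chi'+\chi^2=U+u^2$ has exactly two solutions in
$\CC(y)((u^{-1}))$. They are $\chi_\pm=\pm u+\sum_{j\ge1}\chi_j(\pm u)^{-j}$, where
\begin{equation}\label{rec}
2\chi_1=U,\qquad 2\chi_{j+1}=-\chi_j'-\sum_{i=1}^{j-1}\chi_i\chi_{j-i}.
\end{equation}
Put $g_\pm:=f_0+f_1\chi_\pm$, so that
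\begin{equation}\label{f1}
f_1\,(\chi_+-\chi_-)=g_+-g_- .
\end{equation}

\begin{lemma}\label{le:g}
Let $\omega_\pm:=\chi_\pm(u+1)-\chi_\pm(u)$. After multiplying $\mathcal A$ by a
constant, we have
\[
g_\pm'/g_\pm=\omega_\pm,\qquad g_\pm=y^{\pm1}u^\kappa\big(1+O(u^{-1})\big),
\]
with the same integer $\kappa$ for both signs.
\end{lemma}

\begin{proof}
The potential $U$ is even in $x$. Hence $\chi_-(x)=-\chi_+(-x)$ and
$g_-(x)=g_+(-x)$. Since $\mathcal A\ne0$, the series $g_\pm$ cannot both vanish, so
neither does. If $\psi'=\chi_\pm\psi$, then $\mathcal A\psi=g_\pm\psi$. Thus
$\chi_\pm+g_\pm'/g_\pm$ solves the Riccati equation with parameter $u+1$, and its
leading term is $\pm u$. This proves the first formula. As
$\omega_\pm=\pm1+O(u^{-1})$, the leading coefficient of $g_\pm$ is a constant
multiple of $y^{\pm1}$. The two constants agree, and so do the two degrees,
because $g_-(x)=g_+(-x)$.
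\end{proof}

In particular, the series
\[
\Lambda_\pm:=\log\big(y^{\mp1}u^{-\kappa}g_\pm\big)\in u^{-1}\CC(y)[[u^{-1}]]
\]
satisfies $\Lambda_\pm'=\omega_\pm\mp1$.

\subsection{Singular points}

We will expand all coefficients at a given point and assign weights to $u$ and to
the local coordinate. The series whose monomials have weights bounded from above
form a ring. For a non-zero series $g$ in this ring, $\wt g$ denotes the largest
weight that occurs, and the {\em leading form} of $g$ is the sum of the terms of
that weight. Leading forms are multiplicative. The leading forms of $f_0$ and $f_1$
are finite sums, because $f_0$ and $f_1$ are polynomial in $u$.

\begin{lemma}\label{le:finite}
Let $x_0\in\CC$ and $y_0=e^{x_0}$.

a) As a function of $x$, the potential $U$ has a pole of order at most $2$ at $x_0$.

b) If $y_0\ne\pm1$, then the monodromy of \eqref{schr} around $x_0$ is a scalar
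$\pm1$ independent of $u$.
\end{lemma}

\begin{proof}
Put $s=x-x_0$ and write $U=cs^{-d}+\cdots$, where $d\ge2$, and $c\ne0$ if $d>2$.
Assign the weights $\wt s=-1$ and $\wt u=d/2$. By \eqref{rec}, the order of the
pole of $\chi_j$ is at most $(j+1)d/2$. Hence $\wt\chi_\pm=d/2$ and
$\wt\omega_\pm=0$, and the leading form of $\omega_\pm$ is the $u$-derivative of
that of $\chi_\pm$.

The series $\omega_\pm=\Lambda_\pm'\pm1$ has no terms with $s^{-1}$. Let $I_\pm$ be
its termwise primitive without terms with $s^0$. Then $\wt I_\pm=-1$ and
\begin{equation}\label{gloc}
g_\pm=y_0^{\pm1}u^\kappa\,\gamma_\pm(u)\exp I_\pm,\qquad
\gamma_\pm\in1+u^{-1}\CC[[u^{-1}]].
\end{equation}
In particular, the leading form of $g_\pm$ is $y_0^{\pm1}u^\kappa$.

a) Suppose that $d>2$, and put $z=cs^{-d}u^{-2}$. We have
$\wt\chi_\pm'\le d/2+1<d$, so the Riccati equation shows that the leading form of
$\chi_\pm$ is $\pm u(1+z)^{1/2}$. That of $\omega_\pm$ is $\pm(1+z)^{-1/2}$.

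If $y_0\ne\pm1$, then by \eqref{f1} the leading form of $f_1$ is a non-zero
multiple of $u^{\kappa-1}(1+z)^{-1/2}$. This is not a finite sum, a contradiction.

Let $y_0=\pm1$. The terms of $\gamma_\pm-1$ have weight at most $-d/2<-1$. So
\eqref{gloc} shows that the leading form of $g_+-g_-$ is $2y_0u^\kappa s\,\Phi(z)$,
where the power series $\Phi$ satisfies $\partial_s(s\Phi)=(1+z)^{-1/2}$, that is,
\[
\Phi-d\,z\,\Phi_z=(1+z)^{-1/2}.
\]
By \eqref{f1}, the series $R:=\Phi\,(1+z)^{-1/2}$ is a non-zero polynomial in $z$.
It satisfies
\[
(1+z)(R-d\,z\,R_z)-\tfrac d2\,zR=1 .
\]
If $e=\deg R$, then the coefficient of $z^{e+1}$ on the left is $1-de-d/2$ times
the leading coefficient of $R$. It is non-zero because $d>2$, again a contradiction.

b) Now $d=2$. By \eqref{f1} and \eqref{gloc}, we have $f_1\ne0$ and
$\wt f_1=\kappa-1$. The terms of $f_0=g_+-f_1\chi_+$ have weight at most $\kappa$.
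Choose $\rho$ with $\rho(\rho-1)=c$ and $\operatorname{Re}\rho\ge\half$. The
Frobenius method gives a solution
\[
\varphi(u)=s^\rho\sum_{j\ge0}\varphi_j(u)s^j,\qquad \varphi_0=1,\quad
\varphi_j\in\CC[u],\quad \deg\varphi_j\le j .
\]
The leading form of $s^{-\rho}\varphi$ is $J(us)$, where $J$ is an even power
series and $\psi_0:=s^\rho J(s)$ satisfies $\psi_0''=(1+cs^{-2})\psi_0$.

Suppose that $\mathcal A\varphi(u)=\gamma(u)\varphi(u+1)$ for some
$\gamma\in\CC(u)$. Comparing the coefficients of $s^\rho$, we see that $\gamma$ is
a polynomial of degree at most $\kappa$. Divide the identity by $s^\rho$, take the
terms of weight $\kappa$, and put $u=1$. We get
\[
\bar f_0\,\psi_0+\bar f_1\,\psi_0'=\bar\gamma\,\psi_0,
\]
where $\bar\gamma\in\CC$, and $\bar f_0$, $\bar f_1$ are Laurent polynomials in $s$
with $\bar f_1\ne0$. Thus $R:=\psi_0'/\psi_0$ is an odd rational function
satisfying $R'+R^2=1+cs^{-2}$. An odd rational function has a zero or a pole at
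$s=\infty$, so $R'+R^2$ cannot tend to $1$ there. This is a contradiction.

Hence the Wronskian of the solutions $\mathcal A\varphi(u)$ and $\varphi(u+1)$ is
non-zero. It is independent of $s$ and belongs to $s^{2\rho}\CC[u]((s))$. Therefore
$2\rho\in\ZZ$, and for all but finitely many values of $u$ these two solutions form
a basis, on which the monodromy acts by $e^{2\pi\sqrt{-1}\rho}=\pm1$. By continuity
the monodromy equals this scalar for all $u$.
\end{proof}

\begin{lemma}\label{le:infty}
The potential $U$ vanishes at $t=\infty$.
\end{lemma}

\begin{proof}
We expand in powers of $y^{-1}$. Suppose that $U=cy^d+\cdots$ with $d\ge1$ and
$c\ne0$, and assign the weights $\wt y=1$, $\wt u=d/2$. The operator
$\partial_x=y\partial_y$ multiplies each monomial by a constant. As before, the
leading form of $\chi_\pm$ is $\pm u(1+cy^du^{-2})^{1/2}$, and $\wt\omega_\pm=0$.
All terms of $\Lambda_\pm$ have weight at most $0$. For the terms that involve $y$
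this follows from $\Lambda_\pm'=\omega_\pm\mp1$, and the other terms are negative
powers of $u$. Hence
\[
\wt g_\pm=\kappa d/2\pm1 .
\]
On the other hand, the leading forms of $f_0$ and $f_1\chi_\pm$ cannot cancel,
because $(1+cy^du^{-2})^{1/2}$ is not a rational function. This gives
$\wt g_+=\wt g_-$, a contradiction.

So $U$ has a finite value $U_\infty$ at infinity, and the coefficient of $y^0$ in
$\chi_+$ is $(u^2+U_\infty)^{1/2}$. The coefficient of $y^0$ in
$\omega_+-1=\Lambda_+'$ vanishes, that is,
\[
\big((u+1)^2+U_\infty\big)^{1/2}-\big(u^2+U_\infty\big)^{1/2}=1 .
\]
Comparing the coefficients of $u^{-2}$, we get $U_\infty=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The map $x\mapsto t$ has simple ramification at the points with $y=\pm1$, which lie
over $t=0,1$, and it is unramified elsewhere. By Lemmas \ref{le:finite} and
\ref{le:infty}, all singular points of \eqref{schr-t} are regular. At each of the
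points $0$ and $1$ the exponents are independent of $u$ and have sum $\half$. At
$\infty$ they are $\pm u$. At any other singular point the monodromy is $\pm1$.

Multiply the solutions by $(t/(t-1))^{1/4}$, and also by $((t-t_0)/t)^{1/2}$ for
each point $t_0\neq 0,1,\infty$ with monodromy $-1$. This replaces $B$ by an
equivalent system and does not change the monodromy at $\infty$. The new system has
trivial monodromy outside $0,1,\infty$. Its monodromy matrices around $0$ and $1$
have determinant $1$ and constant traces. Choose $\mu$ and $\nu$ so that
\eqref{traces} holds, and apply Lemma \ref{le:rigid} b).
\end{proof}

\section{Classification}\label{sec:class}

An equivalence is rational in $u$, so it may degenerate at finitely many values of
$u$. We first bound these degenerations by means of the monodromy. Then we show
that for reduced parameters the bound forces all $S_i$ to vanish.

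\subsection{Degenerations of an equivalence}

For $G\in \mathrm{GL}_2(\kk(u))$ and $\lambda\in\CC$ put
\[
e_\lambda(G):=\ord_{u=\lambda}\det G-2\min_{i,j}\ord_{u=\lambda}G_{ij}\ \ge 0 .
\]
This is the difference of the two exponents in the Smith normal form of $G$ at
$u=\lambda$. It vanishes exactly when a scalar multiple of $G$ is regular and
invertible at $u=\lambda$.

\begin{lemma}\label{le:gap}
Let $W=W_{\mu,\nu}$, let $G\colon W\to B$ be an equivalence of linear systems, and
let $\lambda\in\CC$.

a) If $W(\lambda)$ has two distinct horizontal lines, then
$\ord_\lambda\Delta\ge2$. If it has three, then both $\mu-\nu$ and $\mu+\nu$ are
integers.

b) If $\ord_\lambda\Delta\le1$, or if $W(\lambda)$ has two distinct horizontal
lines, then $e_\lambda(G)\le1$.

c) If each of $W(\lambda)$ and $B(\lambda)$ has two distinct horizontal lines, then
$e_\lambda(G)=0$.
\end{lemma}

\begin{proof}
Put $\varepsilon=u-\lambda$. We begin with a statement about matrices. Suppose that
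$M_0,M_1\in \mathrm{SL}_2(\CC[[\varepsilon]])$ satisfy \eqref{traces}, that their
$(2,1)$-entries are divisible by $\varepsilon^{e}$, and that their $(1,2)$-entries
are divisible by $\varepsilon^{e'}$. We claim that
\begin{equation}\label{bound}
e+e'\le\min(2,\ord_\lambda\Delta).
\end{equation}
Conjugating by a diagonal matrix, we may assume that $e'=0$. Modulo
$\varepsilon^e$ the matrices are triangular, so their commutator has trace $2$, and
\eqref{Delta} gives $e\le\ord_\lambda\Delta$. It remains to treat the case
$\ord_\lambda\Delta>2$. Then $2\lambda\in\ZZ$ and $\mu\sim\nu\sim\lambda$, so
$\tr M_j=2\epsilon_j$ with $\epsilon_j=\pm1$. Write the diagonal entries of $M_j$
as $\epsilon_j(1\pm r_j)$. From $\det M_j=1$ we get $r_0^2\equiv r_1^2\equiv0$
modulo $\varepsilon^e$, hence also $r_0r_1\equiv0$. Therefore
$2\cos2\pi u=\tr M_0M_1\equiv2\epsilon_0\epsilon_1$ modulo $\varepsilon^e$. This
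forces $e\le2$, and \eqref{bound} is proved.

a) The fibres of the horizontal lines at a generic base point are common
eigenlines of $M_0(\lambda)$ and $M_1(\lambda)$. Two of them give \eqref{bound}
with $e=e'=1$. Three of them force $M_0(\lambda)$ and $M_1(\lambda)$ to be $\pm1$,
and we use \eqref{traces}.

b) Let $e=e_\lambda(G)\geq 1$. Multiplying $G$ by a power of $\varepsilon$, we may
assume that $G$ is regular and non-zero at $\varepsilon=0$. By the Smith normal
form, the kernel of $G$ in $(\kk[\varepsilon]/\varepsilon^e)^2$ is generated by one
vector $v$, which is non-zero modulo $\varepsilon$. Since
\[
G(\delta v-Wv)=(\delta-B-\theta)(Gv)\equiv0 \pmod{\varepsilon^e},
\]
we have $\delta v-Wv\equiv gv$ for some $g\in\kk[\varepsilon]$. Then
$\exp\big(-\int g\,\frac{dt}{t(t-1)}\big)v$ solves $\delta\Psi=W\Psi$ modulo
$\varepsilon^e$, and analytic continuation multiplies it by scalars. So the value
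of $v$ at a generic base point is a common eigenvector of $M_0$ and $M_1$ modulo
$\varepsilon^e$. Take it as the first basis vector. Then \eqref{bound} gives
$e\le\ord_\lambda\Delta$. If $W(\lambda)$ has two horizontal lines, then one of
them does not contain $v$ modulo $\varepsilon$. Taking the second basis vector on
that line, we get \eqref{bound} with $e'=1$, so $e\le1$.

c) By part b) we only have to exclude $e_\lambda(G)=1$. Normalize $G$ as above, so
that $G(\lambda)$ has rank one. Choose a horizontal line $\ell$ of $B(\lambda)$
different from the image of $G(\lambda)$. After a change of basis in $B$ by an
element of $\mathrm{GL}_2(\kk)$, the line $\ell$ is spanned by $(1,0)^T$, and
$B_{21}$ is divisible by $\varepsilon$. Put $E=\operatorname{diag}(\varepsilon,1)$.
Then $EBE^{-1}$ is polynomial in $u$, and $EG\colon W\to EBE^{-1}$ is an
equivalence with $e_\lambda(EG)=2$. This contradicts part b).
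\end{proof}

\subsection{Proof of the main theorems}

Consider a rational solution. By Proposition \ref{prop:key} there is an equivalence
$G_n\colon W\to B_n$, where $W=W_{\mu',\nu'}$ for some $\mu',\nu'\in\CC$. Given any
such equivalence, we define equivalences $G_i\colon W\to B_i$ by $G_i=L_iG_{i-1}$.

\begin{lemma}\label{le:classes}
For every $j$ we have $m_j\sim\mu'$ or $m_j\sim\nu'$.
\end{lemma}

\begin{proof}
Choose the loops around $0$ and $1$ so that they avoid the poles of $B_i$. The
trace of the monodromy of $B_i(\lambda)$ along their commutator is entire in
$\lambda$. For generic $\lambda$ it equals $2+4\Delta(\lambda)$, because
$G_i(\lambda)$ is invertible and the scalar $\theta$ does not affect a commutator.
So the equality holds for all $\lambda$. By Proposition \ref{prop:lax} c), for each
$j$ one of the matrices $B_i(m_j)$ has a horizontal line. Its monodromy is then
reducible, whence $\Delta(m_j)=0$.
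\end{proof}

Thus the $m_j$ belong to at most two classes of the relation $\sim$. By Proposition
\ref{prop:BT}, after B\"acklund transformations we may assume that
\begin{equation}\label{norm}
m=(\underbrace{\mu,\dots,\mu}_{r},\underbrace{\nu,\dots,\nu}_{N-r}),\qquad 0<r<N,
\end{equation}
where $(\mu,\nu)$ is a reduced pair. If $\mu=\nu$, we take $r=1$. From now on
$\mu'$, $\nu'$ and $G_i$ refer to a rational solution with parameters \eqref{norm}.

Let $D_i:=\sum_{\lambda\in\CC}e_\lambda(G_i)\,[\lambda]$, regarded as a divisor on
$\CC$ with coefficients in $\ZZ/2$. It is the divisor of $\det G_i$ modulo $2$, so
its support is finite. By Lemma \ref{le:rigid} a), there are
$\gamma,\gamma'\in\CC(u)$ such that
\[
K_-(u)G_n(u)=\gamma\,G_n(-u)K_-^\circ(u),\qquad
K_+(u)G_0(u)=\gamma'\,G_0(1-u)K_+^\circ(u).
\]
Let $\iota_-(\lambda)=-\lambda$ and $\iota_+(\lambda)=1-\lambda$. Taking
determinants and using \eqref{dets}, we get
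\begin{align}
D_{i-1}+D_i&=[m_{2i}]+[m_{2i+1}]\qquad(1\le i\le n),\label{D1}\\
D_n+\iota_-D_n&=[m_N]+[-m_N]+[\nu']+[-\nu'],\label{D2}\\
D_0+\iota_+D_0&=[m_1]+[1-m_1]+[\mu']+[1-\mu'].\label{D3}
\end{align}

\begin{lemma}\label{le:odd}
The number $r$ is odd, and one can take $(\mu',\nu')=(\mu,\nu)$ or $(\mu,-\nu)$.
\end{lemma}

\begin{proof}
If $\mu'\sim\nu'$, then all $m_j$ lie in the class of $\mu'$. So $\mu=\nu$ and
$r=1$, and we apply Lemma \ref{le:rigid} c). Suppose that $\mu'\not\sim\nu'$. It is
enough to show that one of these two classes contains an odd number of the $m_j$.
Indeed, since $N$ is even, the other one then does too. In particular both classes
occur in \eqref{norm}, and Lemma \ref{le:rigid} c) applies again.

Assume first that $2\lambda\notin\ZZ$ for some $\lambda\in\{\mu',\nu'\}$. The class
of $\lambda$ is the disjoint union of $\lambda+\ZZ$ and $-\lambda+\ZZ$, and both
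reflections exchange these two sets. Sum the coefficients of \eqref{D2} and
\eqref{D3} over $\lambda+\ZZ$, and those of all the relations \eqref{D1} over the
whole class. When the results are added, the left-hand sides cancel. Hence the
class of $\lambda$ contains an even number of the terms of the sequence
$m_1,\dots,m_N,\mu',\nu'$. Exactly one of $\mu',\nu'$ is among them, so the class
contains an odd number of the $m_j$.

It remains to consider the case where the two classes are $\half+\ZZ$ and $\ZZ$.
By Lemma \ref{le:rigid} c) we may take $(\mu',\nu')=(\half,0)$. All $m_j$ belong to
$\{0,\half\}$, and by \eqref{norm} we have $m_N=0$ or $m_1=\half$.

Let $m_N=0$. By \eqref{D2} the divisor $D_n$ is $\iota_-$-invariant, so the sum of
its coefficients over $\ZZ$ is $e_0(G_n)$ modulo $2$. The lines $0$ and $1$ are
horizontal for both $W(0)$ and $B_n(0)$, since these matrices are multiples of $Q$.
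Hence $e_0(G_n)=0$ by Lemma \ref{le:gap} c). Next, sum \eqref{D3} over the
non-positive integers. We find that the sum of the coefficients of $D_0$ over $\ZZ$
is $1$ if $m_1=0$, and $0$ otherwise. Now \eqref{D1} shows that an even number of
$m_1,\dots,m_{N-1}$ vanish. Together with $m_N$, this gives an odd number.

The case $m_1=\half$ is symmetric. We have $\delta P=[B_0(\half),P]=[W(\half),P]$,
so the eigenlines $\infty$ and $t$ of $P$ are horizontal for both matrices, and
$e_{1/2}(G_0)=0$. By \eqref{D3} the coefficients of $D_0$ over $\half+\ZZ$ sum to
$0$. By \eqref{D2} those of $D_n$ sum to $1$ if $m_N=\half$, and to $0$ otherwise.
So an even number of $m_2,\dots,m_N$ equal $\half$, and we add $m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemma \ref{le:odd} shows that the vector \eqref{norm} is reduced, which proves the
first statement. Now consider any rational solution with reduced $m$, and take
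$W=W_{\mu,\pm\nu}$ as in that lemma. We have $m_{2i}=m_{2i+1}$ for all $i$, so the
right-hand sides of \eqref{D1}--\eqref{D3} vanish. Hence all $D_i$ are equal to one
divisor, which is invariant under $\iota_\pm$ and therefore under
$\lambda\mapsto\lambda+1$. Its support is finite, so it is zero. In other words,
all the numbers $e_\lambda(G_i)$ are even.

Let $\lambda\in\{\mu,\nu\}$. By the definition of a reduced pair, there are two
possibilities:
\begin{enumerate}
\item[(i)] the type is (I) and $2\lambda\notin\ZZ$, in which case $\lambda$ is a
simple zero of $\Delta$;
\item[(ii)] at least two of the numbers $\mu,1-\mu,\nu,-\nu$ equal $\lambda$, in
which case \eqref{four} provides two distinct horizontal lines of
$W_{\mu,\pm\nu}(\lambda)$.
\end{enumerate}
In both cases Lemma \ref{le:gap} b) gives $e_\lambda(G_i)\le1$, so
$e_\lambda(G_i)=0$ for all $i$. Consequently $e_\lambda(L_i)=0$. For
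$\lambda=m_{2i}$ we have $L_i=u-\lambda+S_i$ and $\det L_i=(u-\lambda)^2$, so
$e_\lambda(L_i)=2$ unless $S_i=0$. We conclude that all $S_i$ vanish.

When all $S_i$ vanish, $F_i=W_{\mu,\nu}(m_{2i})$. By Lemma \ref{le:spin}, the
rational solutions are therefore exactly the collections of lines $\ell_i$ that are
horizontal for $W_{\mu,\nu}(\mu)$ if $i\le k$, and for $W_{\mu,\nu}(\nu)$ if $i>k$.
In types (I) and (II), Lemma \ref{le:gap} a) shows that there is at most one such
line in case (i), and that there are at most two in case (ii). So they are the
lines given by \eqref{four}. In type (III), equation \eqref{ric} at $u=\mu=\nu$
reads $\delta q=0$ if $\mu=0$, and $\delta q=t(q-1)$ if $\mu=\half$. Its solutions
are those listed in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The condition of the theorem says precisely that $m$ can be made reduced by
permutations, sign changes and integer translations. These operations preserve the
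multiset $\{\cos2\pi m_j\}$, and by Proposition \ref{prop:BT} they induce
bijections between the sets of rational solutions. Cases a), b), c) correspond to
the types (I), (II), (III) in Theorem \ref{t2}.
\end{proof}

\subsection{Solutions with an infinite coordinate}

\begin{proposition}\label{prop:inf}
If a rational solution has $q_i\equiv\infty$, then $m_1,\dots,m_{2i}$ can be split
into pairs so that the two numbers in each pair are equal or have sum $1$.
\end{proposition}

\begin{proof}
The line $\ell_i=\infty$ is horizontal for $B_{i-1}(m_{2i})$, so the $(2,1)$-entry
of this matrix vanishes. This means that the coefficient of $Q$ in $B_{i-1}$ is
$m_{2i}/2$. The proof of Proposition \ref{prop:lax} b) then shows that
$\tilde K(u):=(u-\half)P+\half-m_{2i}$ is an intertwiner
$B_{i-1}(u)\to B_{i-1}(1-u)$. Put $\tilde T=L_{i-1}\cdots L_1$. By Proposition
\ref{prop:key} and Lemma \ref{le:rigid} a), the intertwiners
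$\tilde K(u)\tilde T(u)$ and $\tilde T(1-u)K_+(u)$ differ by a factor from
$\CC(u)$. Taking determinants, we find that
\[
\prod_{j=1}^{2i}\big((u-\half)^2-(m_j-\half)^2\big)
\]
is a square in $\CC(u)$. Hence each non-zero value occurs an even number of times
among the $(m_j-\half)^2$, $j\le 2i$. The same is true of the value $0$, since the
number of factors is even.
\end{proof}

\section{Examples and further remarks}\label{sec:ex}

\noindent
1) For $n=1$ the condition of Theorem \ref{t1} is that three of the numbers
$m_1,\dots,m_4$ lie in one class. Equivalently, one of
$\alpha_0,\alpha_1,\alpha_3,\alpha_4$ is an integer, and $m_i\sim m_j$ for some
$i\le2<j$. These are the two conditions found by Mazzocco \cite{Maz}. Our count
includes the solutions with $q\equiv0,1,t,\infty$, which are called degenerate
there.

\medskip\noindent
2) For $n=2$ the six numbers $\cos2\pi m_j$ must split as $5+1$ or as $3+3$. Here
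is a solution of the second kind. The function $(2\mu+1)t+\nu-\mu$ solves
\eqref{ric} at $u=\mu+1$. Taking it as $q_1$, together with $q_2=1$ and
$p_1=p_2=0$, we get a solution for $m=(\mu,\mu+1,\mu+1,\nu,\nu,\nu)$. If
$2\mu+1\ne0$, then $s_3$ transforms it into
\[
q_1=(2\mu+1)t+\nu-\mu,\qquad q_2=1,\qquad
p_2=-p_1=\frac{\mu-\nu+1}{(2\mu+1)t+\nu-\mu-1},
\]
with $m=(\mu,\mu+1,\nu,\mu+1,\nu,\nu)$. By Theorem \ref{t1} this is the only
rational solution for these parameters, provided that none of $2\mu$, $2\nu$,
$\mu\pm\nu$ is an integer.

\medskip\noindent
3) In terms of the root system $D_{2n+2}=\{\pm e_i\pm e_j\}$, a rational solution
exists if and only if the roots that take integer values on $m$ contain a subsystem
of type $A_{2k}+A_{2(n-k)}$ for some $0\le k\le n$. In particular, for every $n$
the parameters that admit a rational solution form a countable union of
two-dimensional planes in $\CC^{2n+2}$.

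\medskip\noindent
4) We have not classified the algebraic solutions, nor the rational solutions of
the coupled Painlev\'e V systems of type $D^{(1)}_{2n+1}$. Our proof depends on the
fact that the eigenvalues of $C$ are conjugate over the field of definition of the
solution. It is used in Proposition \ref{prop:BT} and in Lemma \ref{le:g}, and it
already fails over $\CC(t,\sqrt{t(t-1)})$.

\end{document}
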